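\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\renewcommand{\thesection}{\Roman{section}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CX}{\mathscr{C}_{\X}}
\newcommand{\MX}{\mathscr{M}_{\X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hemp}{H_{\rm emp}}
\newcommand{\Cemp}{C^{\,\rm emp}_n}
\newcommand{\bigo}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}{\triangleq}

\begin{document}

\title{\bf Achieving the Empirical Capacity by Type Splitting:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shayevitz and Feder proved that a horizon-free feedback scheme can approach the empirical capacity $\log|\X|-\Hemp(Z^n)$ of an unknown, possibly adversarial, modulo-additive channel with noise $Z^n$. Using common randomness, they extended this to every causal channel. We give a short and elementary proof of their theorem. The transmitter groups the candidate messages by the type of the noise that each would imply, and splits every group evenly among the input symbols. A counting argument shows that the receiver then holds, at all times, a list of polynomial size that contains a correct prefix of the required length. Sparse authentication tags identify this prefix. One explicit scheme proves both parts of the theorem, with no channel estimation and no concentration inequality. The conclusion is also stronger: common randomness is unnecessary even for general causal channels, and the rate bound holds with probability one.
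\end{abstract}

\section{Introduction}\label{sec:intro}

Feedback does not raise the capacity of a known memoryless channel \cite{shannon}, although it permits very simple codes, such as that of Horstein \cite{horstein}. Its role is larger when the channel is unknown, since the rate can then follow what the channel actually does. Take a binary channel whose errors are placed by an adversary. Fixed-rate coding, as studied by Berlekamp \cite{berlekamp}, needs a prior bound on the number of errors. Shayevitz and Feder \cite{SF} dispensed with this bound. If the transmission is stopped at an arbitrary time and a fraction $p$ of the bits turn out to have been flipped, their scheme delivers nearly the capacity of a binary symmetric channel with crossover probability $p$. Their theorem covers every finite alphabet. It holds for all modulo-additive channels using only a little randomness sent over the feedback link, and for all causal channels using an external source of common randomness.

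The scheme of \cite{SF} runs Horstein's algorithm with a sequential estimate of the noise distribution. Only the transmitter sees the noise, so the estimate has to be conveyed over the unknown channel itself, and most of the proof is spent on this task. It involves randomly placed training and update symbols, martingale bounds for sampling, and an analysis of discarded blocks. Two further arguments remove the horizon and treat general causal channels.

Other proofs of related results rest on rateless random coding. Eswaran, Sarwate, Sahai and Gastpar \cite{ESSG} showed that zero-rate feedback suffices for an individual state sequence. Lomnitz and Feder \cite{LF1,LF2}, whose approach is the simplest earlier one we know of, removed the training and attained more general rate functions; see also Misra and Weissman \cite{MW}. The schemes of \cite{ESSG,LF1,LF2} draw their codebooks from common randomness. They therefore do not give the first part of the theorem of \cite{SF}, which asks for an explicit scheme with no such resource.

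In this paper the receiver never estimates the noise. Given the outputs, every candidate message implies a noise sequence of its own, which the receiver can compute. We split the candidates evenly within each noise type. This makes the number of candidates of each type \emph{exactly} the size of the corresponding type class, whatever the channel does, and the empirical entropy enters through this identity alone.

The ingredients have earlier sources. Sorting candidates by the number of errors they imply, and balancing the resulting classes, is the basic method of searching with lies \cite{berlekamp,RMKWS,SW,pelc}. The observation that repeated splitting creates few intervals, and hence a short list, is taken from \cite{SF}. List decoding with feedback under a known error budget is studied in \cite{shayevitz,JMZBJ}. Pruning a list with a secret key is due to Langberg \cite{langberg}; see also \cite{guruswami,smith}. Sarwate and Gastpar \cite{SG} applied it to rateless codes whose decoder is given channel state information, and \cite{ESSG} suggested that tools from that area might reduce the randomness needed for the empirical capacity. Our tags are standard polynomial hashes, masked in the manner of Wegman and Carter \cite{WC}. What we add is an explicit list code that serves all times and all noise types at once, and the observation that tagging its input stream proves the entire theorem.

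Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:result} states the model and the theorem. The scheme is built in Section \ref{sec:scheme} and analyzed in Section \ref{sec:analysis}. Section \ref{sec:summary} concludes, and the Appendix proves the three lemmas.

\section{Notations and Preliminaries}\label{sec:prelim}

The alphabet is $\X=\{0,\ldots,q-1\}$, $q\geq 2$, with addition modulo $q$. Logarithms are binary, $z^n=(z_1,\ldots,z_n)$, and the constants in $\bigo(\cdot)$ depend only on $q$. Words of equal length are ordered lexicographically. The \emph{type} of a word $z$ is its vector of symbol counts, $\T(z)$ is the set of all words of that type, and $\Hemp(z)$ is the entropy of the normalized counts. For each $j\geq1$ we fix an irreducible binary polynomial of degree $j$, which identifies $\{0,1\}^j\subseteq\X^j$ with the field $\F_{2^j}$.

\begin{lemma}[Counting types]\label{lem:types}
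The words of length $m$ have at most $(m+1)^{q-1}$ types. If $v$ is a subsequence of $z^n$, then $|\T(v)|\leq 2^{n\Hemp(z^n)}$.
\end{lemma}
\begin{proof}
This is standard; see the Appendix.
\end{proof}

\section{Channel Model and Main Result}\label{sec:result}

We use the model of \cite{SF}. A \emph{causal channel} is a sequence $\mathcal{W}=\{W_k(y_k|x^k,y^{k-1})\}_{k\geq1}$ of conditional distributions on $\X$, and $\CX$ is the family of all such channels. The \emph{realized noise} is $Z_k=Y_k-X_k$. The subfamily $\MX$ of \emph{modulo-additive} channels consists of those for which the conditional law of $Z_k$ given $(x^k,y^{k-1})$ does not depend on $x_k$.

The message is a point $\theta_0=0.\mu_1\mu_2\ldots\in[0,1)$, written in binary without an infinite tail of ones. A \emph{horizon-free scheme} consists of transmission functions $g_k$, a feedback strategy $\{Q_k(u_k|y^k,u^{k-1})\}_{k\geq1}$ with $u_k\in\X$, and decoding rules $\Delta_k$, none of which depends on when the transmission will stop. The channel has no direct access to the feedback, so the joint law is
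\begin{equation}\label{eq:law}
\Prob(Y^n=y^n,U^n=u^n)=\prod_{k=1}^n W_k(y_k|x^k,y^{k-1})\,Q_k(u_k|y^k,u^{k-1}),\qquad x_k=g_k(\theta_0,u^{k-1}).
\end{equation}
Position $k$ is \emph{active} if $Q_k$ is not deterministic. The feedback is \emph{passive} if no position is active, and \emph{asymptotically passive} if the active positions have density zero.

At time $n$ the receiver outputs a binary interval $\Delta_n=\Delta_n(Y^n,U^{n-1})$, that is, the set of points whose expansion starts with a given finite bit string. The rate, the error probability and the \emph{empirical capacity} are
\[
R_n\dfn-\frac1n\log|\Delta_n|,\qquad p_e(n)\dfn\Prob(\theta_0\notin\Delta_n),\qquad \Cemp\dfn\log q-\Hemp(Z^n).
\]
A scheme \emph{achieves the empirical capacity} over a family of channels if there are $\eps_1(n),\eps_2(n),\eps_3(n)\to0$ such that, for all channels in the family and all $\theta_0$,
\[
p_e(n)<\eps_1(n),\qquad \Prob\big(R_n>\Cemp-\eps_2(n)\big)>1-\eps_3(n).
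\]

Theorem 1 of \cite{SF} asserts that an explicit horizon-free scheme with asymptotically passive feedback achieves the empirical capacity over $\MX$, and that it can be adapted to do so over $\CX$ given common randomness. Both assertions are contained in the following.

\begin{theorem}\label{thm}
There is an explicit horizon-free scheme, with no common randomness and with $\bigo(n^{2/3})$ active positions among the first $n$, such that for every $\mathcal{W}\in\CX$, $\theta_0\in[0,1)$ and $n\geq1$,
\begin{align}
p_e(n)&\leq 2q^2n^{q+1}\,2^{-n^{1/4}},\label{eq:error}\\
R_n&\geq\Cemp-\bigo(n^{-1/4})\qquad\text{with probability one.}\label{eq:rate}
\end{align}
In particular, it achieves the empirical capacity over $\CX\supset\MX$ using asymptotically passive feedback. If common randomness is available, the same bounds hold with passive feedback.
\end{theorem}
\begin{proof}
The scheme is defined in Section \ref{sec:scheme}. The bounds (\ref{eq:error}) and (\ref{eq:rate}) are proved in Subsections \ref{sub:error} and \ref{sub:rate}, and the claims about the feedback in Subsection \ref{sub:random}.
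\end{proof}

Two remarks relate this statement to \cite{SF}.
\begin{enumerate}[1)]
\item The horizon-free analysis there gives a redundancy of $\bigo(n^{-a}\log n)$ with $a<\frac1{16}$, outside an event of small probability. In (\ref{eq:rate}) there is no exceptional event.

\item For $\CX$, the scheme of \cite{SF} dithers every input symbol. The reason given is that if the output ignores the input, a biased input could make $\Cemp$ positive although nothing is conveyed. Theorem \ref{thm} shows that a sublinear number of random bits is enough to prevent this.
\end{enumerate}

\section{The Universal Scheme}\label{sec:scheme}

The scheme has two layers. A deterministic feedback code carries a stream of symbols and leaves the receiver with a list of candidate streams. The stream is the message with occasional tags inserted.

\subsection{The Type Splitting Code}\label{sub:inner}

Fix an arbitrary output sequence $y_1,y_2,\ldots$. We define maps $\varphi_k:\X^k\to\X$, where $\varphi_k$ depends on $y^{k-1}$ only. A transmitter holding the stream $s_1,s_2,\ldots$ sends $\varphi_k(s^k)$ at step $k$. The inputs and the noise implied by a candidate $s^k$ are thus
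\[
x(s^k)\dfn\big(\varphi_1(s^1),\ldots,\varphi_k(s^k)\big),\qquad z(s^k)\dfn y^k-x(s^k).
\]
Given $\varphi_1,\ldots,\varphi_{k-1}$, the map $\varphi_k$ is obtained as follows.
\begin{enumerate}[(A)]
\item \textbf{Grouping}: Divide the words $s^k\in\X^k$ into \emph{groups} according to the type of $z(s^{k-1})$. For $k=1$ there is a single group. The last symbol $s_k$ plays no part here, so the size of each group is a multiple of $q$.

\item \textbf{Splitting}: Write each group in lexicographic order and make $q-1$ cuts, dividing it into equal parts numbered $0,\ldots,q-1$. Let $\varphi_k(s^k)$ be the number of the part containing $s^k$.
\end{enumerate}
A \emph{run} in $\X^m$ is a maximal set of consecutive words on which $x(\cdot)$ is constant. The \emph{list} $\Lambda(y^m)\subseteq\X^m$ consists of the first word of each run. For $m=0$ it consists of the empty word.

\begin{example*}
Let $q=2$ and $y_1=y_2=0$. The first two symbols are sent uncoded. At step 3 the groups, with their cuts, are $\{000\mid001\}$, $\{010,011\mid100,101\}$ and $\{110\mid111\}$. The six parts are the runs, and the list is $\{000,001,010,100,110,111\}$.
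\end{example*}

\subsection{The Complete Scheme}\label{sub:outer}

Time is divided into blocks $j=1,2,\ldots$. Block $j$ has $2j$ \emph{key positions} followed by $j^2+j$ \emph{stream positions}. The first $j$ blocks will hold $\ell_j$ stream symbols and $L_j$ message bits, where
\[
\ell_j\dfn\sum_{i=1}^j(i^2+i),\qquad L_j\dfn\sum_{i=1}^j\lfloor i^2\log q\rfloor .
\]
Block $j$ proceeds as follows.
\begin{enumerate}[(A)]
\item \textbf{Key generation}: At the key positions the transmitter sends $0$, and the receiver feeds back fresh independent fair bits. These $2j$ bits form two elements $A_j,B_j\in\F_{2^j}$.

\item \textbf{Stream extension}: The transmitter appends two fields to its stream $S_1,S_2,\ldots$. The \emph{data field} is the next $\lfloor j^2\log q\rfloor$ message bits, read as an integer and written with $j^2$ digits in base $q$. The \emph{tag field} is the $j$ bits of
\begin{equation}\label{eq:tag}
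T_j\dfn B_j+\sum_{i=1}^{L_j}\mu_i\,(A_j)^{i}\in\F_{2^j}.
\end{equation}

\item \textbf{Transmission}: At the stream positions the receiver feeds back its output, and the transmitter performs the next $j^2+j$ steps of the type splitting code. The code skips the key positions and is never restarted.
\end{enumerate}
For $\nu\in\{0,1\}^{L_j}$, let $\sigma_j(\nu)\in\X^{\ell_j}$ be the stream that the first $j$ blocks would hold, under the same keys, if the message began with $\nu$. The receiver knows the keys and hence knows $\sigma_j$.

\medskip\noindent\textbf{Decoding Rule:} At time $n$, let $J$ be the number of completed blocks and let $m=\ell_J$. Let $\Lambda\subseteq\X^m$ be the list computed from the outputs at the stream positions of these blocks. For $0\leq j\leq J$, call $\nu\in\{0,1\}^{L_j}$ \emph{accepted at level $j$} if some word of $\Lambda$ begins with $\sigma_j(\nu)$. The empty string is accepted at level $0$. Let $j^*$ be the highest level at which a string is accepted. If $j^*\geq n^{1/4}$, output the binary interval of the first string accepted at level $j^*$. Otherwise output $[0,1)$.

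\section{Analysis}\label{sec:analysis}

Fix $\mathcal{W}\in\CX$, $\theta_0$ and $n$. Let $J,m,\Lambda,j^*$ be as in the decoding rule, and let $n'\leq n$ be the time at which block $J$ ends. We need one fact about each layer.

\begin{lemma}[The list]\label{lem:list}
Let $m\geq1$ and $y^m\in\X^m$.
\begin{enumerate}[(i)]
\item $|\Lambda(y^m)|\leq qm^q$.
\item Let $s^m\in\X^m$ and $\ell\leq m$. If no word of $\Lambda(y^m)$ begins with $s^\ell$, then $|\T(z(s^m))|\geq q^{m-\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See the Appendix. Each cut adds at most one run, and a run is no larger than the type class of its noise.
\end{proof}

\begin{lemma}[Secrecy]\label{lem:secret}
Conditioned on $(T_1,\ldots,T_J,Y^{n'})$, each $A_j$ with $j\leq J$ is uniform on $\F_{2^j}$.
\end{lemma}
\begin{proof}
See the Appendix. The keys reach the channel only through the tags, where $B_j$ masks $A_j$.
\end{proof}

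\subsection{Error Probability}\label{sub:error}

Condition on $(T_1,\ldots,T_J,Y^{n'})$, which fixes $\Lambda$. An error requires a word $w\in\Lambda$ and a level $n^{1/4}\leq j\leq J$ such that $w$ begins with $\sigma_j(\nu)$ for some $\nu\neq(\mu_1,\ldots,\mu_{L_j})$.

Fix $w$ and $j$. The first $j$ data fields of $w$ leave at most one possibility for $\nu$, regardless of the keys. Suppose that this $\nu$ exists and is wrong, and that the $j$th tag field of $w$ is an element $t\in\F_{2^j}$; otherwise $(w,j)$ cannot cause an error. If $w$ begins with $\sigma_j(\nu)$, then $t$ is the tag of $\nu$, and subtracting (\ref{eq:tag}) gives
\[
\sum_{i=1}^{L_j}(\nu_i-\mu_i)(A_j)^{i}=t-T_j .
\]
The right side is fixed by the conditioning. The left side is a fixed nonconstant polynomial in $A_j$, of degree at most $L_j\leq nq$. The equation thus has at most $nq$ solutions, and by Lemma \ref{lem:secret} it holds with probability at most $nq\,2^{-j}$. Summing over $w$ and $j$ with Lemma \ref{lem:list}(i), and removing the conditioning,
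\[
p_e(n)\leq qn^q\sum_{j\geq n^{1/4}}nq\,2^{-j}\leq 2q^2n^{q+1}\,2^{-n^{1/4}} .
\]
This is (\ref{eq:error}).

\subsection{Rate}\label{sub:rate}

The following argument applies to every realization. We claim that
\begin{equation}\label{eq:entropy}
n\Hemp(Z^n)\geq(m-\ell_{j^*+1})\log q .
\end{equation}
If $j^*=J$, the right side is negative. If $j^*<J$, the true message prefix is not accepted at level $j^*+1$, so no word of $\Lambda$ begins with the first $\ell_{j^*+1}$ symbols of the true stream $S^m$. Lemma \ref{lem:list}(ii) then gives $|\T(z(S^m))|\geq q^{m-\ell_{j^*+1}}$. Now $z(S^m)$ is the realized noise at the first $m$ stream positions, which is a subsequence of $Z^n$. Hence (\ref{eq:entropy}) follows from Lemma \ref{lem:types}.

It remains to count the overhead. Since $J^3/3\leq\sum_{j\leq J}j^2\leq n$, we have $J=\bigo(n^{1/3})$. The key positions of the completed blocks and the unfinished block together take up
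\[
n-m\leq J(J+1)+(J+1)(J+4)=\bigo(n^{2/3})
\]
channel uses. For every $j\leq J$, one block of the stream, the earlier tags and the rounding account for
\[
\ell_{j+1}\log q-L_j\leq(j+1)(j+2)\log q+\sum_{i=1}^j(i\log q+1)=\bigo(n^{2/3})
\]
bits. Therefore (\ref{eq:entropy}) yields
\[
n\Cemp\leq(n-m+\ell_{j^*+1})\log q\leq L_{j^*}+\bigo(n^{2/3}).
\]
If $j^*\geq n^{1/4}$, then $nR_n=L_{j^*}$. Otherwise $R_n=0$ and $L_{j^*}\leq(j^*)^3\log q\leq n^{3/4}\log q$. In both cases $n\Cemp\leq nR_n+\bigo(n^{3/4})$, which is (\ref{eq:rate}).

\subsection{Randomness Resources}\label{sub:random}

Only the key positions are active, and at most $(J+1)(J+2)=\bigo(n^{2/3})$ of them occur by time $n$. If the terminals share random bits hidden from the channel, they can take the keys from those bits and set $U_k=Y_k$ throughout. The joint law of the keys, inputs and outputs is unchanged, and so are (\ref{eq:error}) and (\ref{eq:rate}). This completes the proof of Theorem \ref{thm}.

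\section{Summary and Discussion}\label{sec:summary}

The theorem of Shayevitz and Feder was reduced to counting cuts, words of a given type, and roots of a polynomial. The type splitting code needs no knowledge of the noise, so there are no training symbols, updates or discarded blocks. It has no length parameter, so the scheme is horizon-free from the start. Lemma \ref{lem:list} holds for every output sequence, and Lemma \ref{lem:secret} allows the channel to see the current input, so $\MX$ and $\CX$ need no separate treatment.

The terminals do not have to enumerate $\X^m$. It is enough to store the endpoints and the noise type of each run, since these determine the group sizes and the next cuts. For fixed $q$ and given field representations, encoding and decoding up to time $n$ therefore take time polynomial in $n$. The simpler proof does have a computational price: up to $\bigo(n^q)$ runs are stored, compared with $\bigo(n)$ intervals in \cite{SF}. Like \cite{SF}, and unlike \cite{ESSG,LF1}, the scheme uses the feedback link at full rate.

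\appendix
\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:types}]
A type is determined by its first $q-1$ counts, each of which lies in $\{0,\ldots,m\}$. For the second claim, rearranging the symbols of $v$ within their positions in $z^n$ produces $|\T(v)|$ distinct words of the same type as $z^n$. Under the i.i.d.\ law whose marginal is the empirical distribution of $z^n$, each of them has probability $2^{-n\Hemp(z^n)}$. These probabilities sum to at most one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
(i) Let $N_k$ be the number of runs in $\X^k$, so $N_0=1$. Appending a symbol in all possible ways turns the runs of $\X^{k-1}$ into $N_{k-1}$ intervals that partition $\X^k$. On each interval the first $k-1$ inputs are constant, so the interval lies in one group, and $\varphi_k$ changes inside it only at a cut of that group. Each cut falls inside at most one interval. By Lemma \ref{lem:types} there are at most $k^{q-1}$ groups, each with $q-1$ cuts. Hence $N_k\leq N_{k-1}+(q-1)k^{q-1}$, and $N_m\leq1+(q-1)m^q\leq qm^q$.

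(ii) Keep $y^m$ fixed and let $V^m$ be uniform on $\X^m$. Given the type of $z(V^{k-1})$, the word $V^k$ is uniform on a group. The parts of the group have equal size, so the next noise symbol $y_k-\varphi_k(V^k)$ is conditionally uniform on $\X$. By induction on $k$, the type of $z(V^k)$ is distributed as the type of a uniform word in $\X^k$. Taking $k=m$ and multiplying by $q^m$,
\begin{equation}\label{eq:identity}
\big|\{v^m\in\X^m:\ z(v^m)\in\T\}\big|=|\T|\qquad\text{for every type class }\T\subseteq\X^m .
\end{equation}
The $q^{m-\ell}$ words that begin with $s^\ell$ are consecutive. If none of them starts a run, they all lie in the run of $s^m$, and so they all imply the noise $z(s^m)$. By (\ref{eq:identity}), $q^{m-\ell}\leq|\T(z(s^m))|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:secret}]
Write $\mathbf{A}=(A_1,\ldots,A_J)$, and similarly $\mathbf{B}$ and $\mathbf{T}$. The message is fixed, so by (\ref{eq:tag}) the map $(\mathbf{A},\mathbf{B})\mapsto(\mathbf{A},\mathbf{T})$ is a bijection. The keys consist of $J(J+1)$ fair bits, and all other feedback symbols repeat the outputs. Hence (\ref{eq:law}) gives
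\[
\Prob(\mathbf{A}=\mathbf{a},\ \mathbf{T}=\mathbf{t},\ Y^{n'}=y^{n'})=2^{-J(J+1)}\prod_{k=1}^{n'}W_k(y_k|x^k,y^{k-1}).
\]
The stream is determined by $\theta_0$ and $\mathbf{t}$, and each input $x_k$ is determined by the stream and $y^{k-1}$. The right side therefore does not depend on $\mathbf{a}$, which proves the claim.
\end{proof}

\end{document}
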